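\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,euscript}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}

\newcommand{\per}{\mathrm{per}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\EuScript{H}}

\begin{document}

\title[A short proof of the MCP Theorem]{A short proof of the monotone column\\
permanent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(a_{ij})$ be a square real matrix with weakly decreasing columns.
Br\"and\'en, Haglund, Visontai, and Wagner proved that
$\mathrm{per}(z_j+a_{ij})\neq 0$ whenever all the $z_j$ lie in the open upper
half-plane. We give a short proof which needs only the Gauss--Lucas Theorem for
polynomials in one variable. We also deduce the remaining cases of a conjecture
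of Haglund and Visontai on rectangular matrices.
\end{abstract}

\maketitle

\section{The monotone column permanent theorem.}

The \emph{permanent} of an $n$-by-$n$ matrix $U=(u_{ij})$ is
$$
\per(U)=\per(u_{ij})=\sum_{\sigma} u_{1,\sigma(1)}\cdots u_{n,\sigma(n)},
$$
where $\sigma$ runs through the permutations of $\{1,\ldots,n\}$. A real matrix
$A=(a_{ij})$ is a \emph{monotone column matrix} if $a_{1j}\geq a_{2j}\geq\cdots$
for every $j$. Write $\HH$ for the set of complex numbers with positive imaginary
part. A nonzero polynomial is \emph{stable} if it does not vanish when all of its
variables take values in $\HH$.

\medskip
\noindent\textbf{The Multivariate Monotone Column Permanent Theorem (MMCPT).}\\
For every $n$-by-$n$ monotone column matrix $A$, the polynomial
$\per(z_j+a_{ij})\in\RR[z_1,\ldots,z_n]$ is stable.
\medskip

In particular, the real polynomial $\per(z+a_{ij})$ has no root in $\HH$, and so
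by conjugation all of its roots are real. This consequence was conjectured by
Haglund, Ono, and Wagner \cite{HOW}, who proved it for $\{0,1\}$-matrices. The
multivariate statement was conjectured by Haglund and Visontai \cite{HV} and proved
by Br\"and\'en, Haglund, Visontai, and Wagner \cite{BHVW}; see also Section 7.2 of
\cite{P}. Theirs is the only earlier proof we know of. It reduces to
$\{0,1\}$-matrices using the convex cones of multivariate polynomials in proper
position, introduces a second set of $n$ variables, obtains a partial differential
recurrence from a correspondence between permutations, and applies the theorem of
Borcea and Br\"and\'en \cite{BB} on linear operators preserving stability.

The proof given here uses none of the theory of stable polynomials. Its main idea
is to allow rectangular matrices, and to remove a single row or a single column at
each step. The entries can then be held fixed, apart from a common shift $t$, and
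restoring a row or column amounts to multiplying by linear factors and
differentiating at most once in $t$.

We owe to \cite{BHVW} the plan of passing to $\{0,1\}$-columns one at a time,
dividing column $j$ by $z_j$, and arguing by induction. For the square matrices
considered there, Theorem \ref{hull} below is a univariate form of Theorem 3.4 of
\cite{BHVW}; what is new is its proof. Two other papers use related devices.
Visontai \cite{V} proves a hafnian analogue for threshold graphs, which can
likewise be dismantled one vertex at a time. Barvinok \cite[Section 2]{Ba}, for a
different nonvanishing theorem, simplifies a matrix row by row while keeping its
permanent fixed, as we do with columns.

Section 2 recalls the Gauss--Lucas Theorem and fixes notation. Section 3 contains
the whole proof of the MMCPT. In Section 4, on which that proof does not depend, we
recover the stable polynomials in two sets of variables from \cite{BHVW} and answer
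a question about rectangular matrices that was left open there.

\section{Roots and rook placements.}

\begin{LMA}[Gauss--Lucas] \label{GL}
If all roots of a nonconstant polynomial $p\in\CC[t]$ lie in a convex set
$K\subseteq\CC$, then so do all roots of $p'$.
\end{LMA}
\begin{proof}
Let $p'(w)=0$; we may assume that $p(w)\neq 0$. Conjugating the equation
$p'(w)/p(w)=0$ gives $\sum_r (w-r)/|w-r|^2=0$, summed over the roots $r$ of $p$
with multiplicity. Thus $w$ is a convex combination of these roots.
\end{proof}

Let $U$ be an $m$-by-$n$ matrix. A \emph{$k$-placement} in $U$ is a set of $k$
positions, no two in the same row or column, and its \emph{weight} is the product
of the entries in those positions. Let $\per_k(U)$ be the sum of the weights of all
$k$-placements, and put
$$
\per(U)=\per_{\min\{m,n\}}(U).
$$
This extends the permanent to rectangular matrices, and it is unchanged by
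transposition. A matrix with no rows or no columns has permanent $1$. For complex
$u_{ij}$ and $0\leq k\leq\min\{m,n\}$, the polynomial $\per_k(t+u_{ij})$ is a
nonempty sum of monic polynomials of degree $k$, so it is nonzero and has degree $k$.

\section{Proof of the MMCPT.}

\subsection{Replacing a column.}

Let $\one\in\RR^n$ be the all-ones column, and for $0\leq h<n$ let $v_h$ be the
column consisting of $h$ ones followed by $n-h$ zeros.

\begin{LMA} \label{column}
Let $L:\CC^n\to\CC$ be linear. Suppose that $L(z\one+a)=0$, where $z\in\HH$ and
$a\in\RR^n$ satisfies $a_1\geq\cdots\geq a_n$. Then $L(w\one+v_h)=0$ for some
$w\in\HH$ and some $0\leq h<n$.
\end{LMA}
\begin{proof}
If $L(\one)=0$, take $w=z$ and $h=0$. Otherwise scale $L$ so that $L(\one)=1$. Then
$$
0=L(z\one+a)=z+a_n+\sum_{h=1}^{n-1}(a_h-a_{h+1})\,L(v_h).
$$
Since $\Im(z+a_n)>0$ and each $a_h-a_{h+1}\geq 0$, some $L(v_h)$ has negative
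imaginary part. Take $w=-L(v_h)$.
\end{proof}

\subsection{Removing a row or a column.}

Call a matrix \emph{peelable} if each of its nonempty submatrices has a constant
row or a constant column. This property passes to submatrices and to the transpose.

\begin{THM} \label{hull}
Let $B=(b_{ij})$ be a peelable $m$-by-$n$ matrix whose entries lie in a convex set
$K\subseteq\CC$. Then all roots of $f(t)=\per(t-b_{ij})$ lie in $K$.
\end{THM}
\begin{proof}
We use induction on $m+n$. If $m=0$ or $n=0$ then $f=1$ has no roots. Otherwise,
after transposing if necessary, $B$ has a row whose entries all equal some $c\in K$.
Let $U$ be the $(m-1)$-by-$n$ matrix obtained by deleting this row from
$(t-b_{ij})$, and let $g(t)=\per(U)$. By induction, all roots of $g$ lie in $K$.

Suppose that $m\leq n$. An $m$-placement consists of an $(m-1)$-placement in $U$
together with one of the $n-m+1$ positions still available in the deleted row. Hence
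$$
f=(n-m+1)(t-c)\,g,
$$
and all roots of $f$ lie in $K$.

Suppose instead that $d=m-n\geq 1$. Now $g=\per_n(U)$; put $q=\per_{n-1}(U)$. Each
$(n-1)$-placement in $U$ leaves exactly one column and $d$ rows of $U$ unused.
Therefore
$$
f=g+(t-c)\,q \qquad\text{and}\qquad g'=d\cdot q.
$$
The first identity sorts the $n$-placements by whether they meet the deleted row.
The second is the product rule: differentiating a weight removes one position in
every possible way, and each $(n-1)$-placement in $U$ arises from $d$ different
$n$-placements in $U$. Together they give
$$
\bigl((t-c)^d g\bigr)'=d\,(t-c)^{d-1}f.
$$
The polynomial $(t-c)^d g$ is nonconstant and has all its roots in $K$. By Lemma
\ref{GL}, all roots of $f$ lie in $K$.
\end{proof}

\subsection{Conclusion of the proof.}

\begin{proof}[Proof of the MMCPT]
Suppose that $\per(z_j+a_{ij})=0$ for some $z_1,\ldots,z_n\in\HH$. The permanent of
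a square matrix is a linear function of any one column when the others are fixed.
Applying Lemma \ref{column} for $j=1,\ldots,n$ in turn, we may therefore replace
column $j$ by $w_j\one+v_{h_j}$, with $w_j\in\HH$, while the permanent stays zero.
Dividing column $j$ by $w_j$ for each $j$, we obtain
$$
\per(1-b_{ij})=0, \qquad\text{where}\qquad
b_{ij}=\begin{cases} -1/w_j & \text{if } i\leq h_j,\\ 0 & \text{if } i>h_j.\end{cases}
$$
The matrix $(b_{ij})$ is peelable: in any nonempty submatrix, either the bottom row
is zero, or it has a nonzero entry and the column through that entry is constant.
All the $b_{ij}$ lie in the convex set $K=\HH\cup\{0\}$. Theorem \ref{hull} now
gives $1\in K$, a contradiction.
\end{proof}

\section{Further results.}

Both results of this section concern $\per_k$ for all $k$. The following lemma
reduces them to the case $k=\min\{m,n\}$.

\begin{LMA} \label{allk}
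Let $U=(u_{ij})$ be a complex $m$-by-$n$ matrix such that all roots of
$\per(t+u_{ij})$ lie in $-\HH$. Then $\per_k(U)\neq 0$ for $0\leq k\leq\min\{m,n\}$.
\end{LMA}
\begin{proof}
For $1\leq k\leq\min\{m,n\}$, the product rule gives
$$
\frac{d}{dt}\,\per_k(t+u_{ij})=(m-k+1)(n-k+1)\,\per_{k-1}(t+u_{ij}).
$$
By Lemma \ref{GL} and downward induction on $k$, all roots of each
$\per_k(t+u_{ij})$ lie in $-\HH$. So $t=0$ is not a root.
\end{proof}

\subsection{Row and column variables.}

As in \cite{BHVW}, a \emph{Ferrers matrix} is a monotone column $\{0,1\}$-matrix
with weakly increasing rows. The next statement is Proposition 4.1 of that paper;
its case $k=m=n$ is their Theorem 3.4, from which they derive the stability of
multivariate Eulerian polynomials.

\begin{PROP}
Let $(a_{ij})$ be an $m$-by-$n$ Ferrers matrix, and let $0\leq k\leq\min\{m,n\}$.
Then $\per_k(a_{ij}y_j+(1-a_{ij})x_i)$ is stable as a polynomial in
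$x_1,\ldots,x_m,y_1,\ldots,y_n$.
\end{PROP}
\begin{proof}
Give all the variables values in $\HH$, and let $u_{ij}=a_{ij}y_j+(1-a_{ij})x_i\in\HH$.
Consider a submatrix of $(u_{ij})$ whose lower right corner is at $(i,j)$. If
$a_{ij}=0$ then its last row is constant, and if $a_{ij}=1$ then its last column is
constant. So Theorem \ref{hull} applies to $(-u_{ij})$ with $K=-\HH$, and Lemma
\ref{allk} finishes the proof.
\end{proof}

\subsection{Rectangular monotone column matrices.}

The following was conjectured by Haglund and Visontai \cite{HV}. The case $m\geq n$
is Proposition 4.2 of \cite{BHVW}, whose padding argument we repeat. The case $m<n$
was left open there.

\begin{PROP}
Let $A=(a_{ij})$ be an $m$-by-$n$ monotone column matrix, with $m$ and $n$ arbitrary.
Then $\per_k(z_j+a_{ij})$ is stable for every $0\leq k\leq\min\{m,n\}$.
\end{PROP}
\begin{proof}
Fix $z_1,\ldots,z_n\in\HH$, and let $D$ be the open half-plane of those $t$ for
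which every $t+z_j$ is in $\HH$. The complement of $D$ is contained in $-\HH$. By
Lemma \ref{allk}, it is enough to show that $p(t)=\per(t+z_j+a_{ij})$ has no root
in $D$.

If $m\geq n$, append $m-n$ zero columns to $A$ and give each of their variables a
value $w\in\HH$. The MMCPT shows that $(m-n)!\,w^{m-n}p(t)\neq 0$ for $t\in D$.

If $m<n$, take a positive number $R$ exceeding every entry of $A$, and put $n-m$
new rows on top of $A$, with all their entries equal to $R$. The result
$(a^R_{ij})$ is a square monotone column matrix. By the MMCPT,
$$
p_R(t)=R^{m-n}\,\per(t+z_j+a^R_{ij})
$$
has no root in $D$. Absorb the factor $R^{m-n}$ by dividing each new row by $R$, so
that the entries of those rows become $1+(t+z_j)/R$. As $R\to\infty$, it follows
that $p_R\to(n-m)!\,p$ uniformly on compact sets. Hurwitz's Theorem states that a
locally uniform limit of nowhere vanishing holomorphic functions on a connected
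open set is either nowhere zero or identically zero. Since $p$ is a nonzero
polynomial, it has no root in $D$.
\end{proof}

\end{document}
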